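# The capacity of private information retrieval with two messages per server

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banawan and Ulukus studied private information retrieval (PIR) from servers that each store two messages. They bounded the capacity for regular storage graphs and determined it for cycles and complete graphs. We determine the capacity, and the whole region of per-server downloads, for every storage pattern with at most two messages per server. The answer is a linear program of polynomial size, and it has a closed form for all regular graphs. We also prove two results for larger servers. We find the capacity of regular systems with small overlaps. When each pair of $N$ servers shares one message, we raise the best known asymptotic rate from $(4/3-o(1))/N$ to $1.3497/N$.

## 1. Introduction

### 1.1 Model

There is a set $V$ of $K$ messages and a set $E$ of $N$ non-colluding servers. We write $v\in e$ if server $e$ stores message $v$. Different servers may store the same set, and every message is stored somewhere. The messages $W_v$ are independent and uniform in $\mathbb F_q^L$. Entropies are in $q$-ary units.

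A user who wants $W_\theta$ sends queries $Q_e$. Let $Q$ denote all the queries together with the user's private randomness; $Q$ is independent of the messages. Server $e$ returns a function $A_e$ of $Q_e$ and its stored messages. A scheme must satisfy two conditions.

- **Privacy:** the law of each $Q_e$ does not depend on $\theta$.
- **Correctness:** $Q$ and $A=(A_e)_{e\in E}$ determine $W_\theta$.

The *download region* is the closure of the set of vectors $(d_e)$ for which some scheme has $H(A_e\mid Q_e)\le d_eL$ for all $e$. The *capacity* $C$ is the reciprocal of the minimum of $\sum_e d_e$ over this region.

Our converses bound $H(A_e\mid Q_e)$ and our schemes count transmitted symbols. So the results also hold when the download is measured by $H(A_e)$, as in [1]. Our schemes work over every sufficiently large finite field, and hence over any finite field after grouping symbols.

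A *$(K,R,M,N)$ system* has $M$ messages on each server and each message on $R$ servers, so $KR=MN$.

### 1.2 Previous results

**Two messages per server.** Regard messages as vertices and servers as edges. For $R$-regular graphs, Banawan and Ulukus [1] proved
$$C\le\min\{R/N,\ (1+\delta/R)^{-1}\},$$
where $\delta$ is a graph parameter they call the spread. They showed that $C=2/(K+1)$ for cycles and $C=\min\{2/K,1/2\}$ for complete graphs.

Jia and Jafar [5] achieved the rate $(R-1)/N$ whenever every message is on at least $R$ servers. Their exact results concern the limit of infinitely many messages per server. For a general $R$-regular graph with $R\ge3$, these works leave $C$ between $(R-1)/N$ and $R/N$.

Other solved cases are two fully replicated messages [2], also with asymmetric traffic [4], and servers arranged in a path, where $C=2/N$ [8]. I know of no previous characterization for general graphs.

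**Two servers per message.** The dual model was introduced by Raviv, Tamo and Yaakobi [6]. Its central case has one message for each pair of the $N$ servers; call this capacity $C_N$. The paper [1] gave $C_4\ge 3/10$. After work of Sadeh, Gu and Tamo [7] and Kong et al. [8], the best asymptotic bounds are those of Ge, Wang, Xu and Zhang [9]:
$$\frac43-o(1)\ \le\ N C_N\ \le\ \frac1{\mathrm e-2}+o(1),\qquad \frac1{\mathrm e-2}\approx1.3922 .$$

### 1.3 New results

Suppose every server stores one or two messages. The two-message servers are the edges of a multigraph on $V$.

A *profile* consists of numbers $m_e\ge0$ and $a_{ev}\ge0$, for $v\in e$, such that $m_e+a_{ev}\le1$, and $m_e=0$ if $e$ stores one message. Its *cost* at $e$ is $m_e+\sum_{v\in e}a_{ev}$. Think of $a_{ev}L$ answer symbols that involve only $W_v$, and $m_eL$ symbols that mix the two messages.

Let $T$ be a subtree of the multigraph, possibly a single vertex, with vertex set $S$ and root $\theta$. For $v\in S\setminus\{\theta\}$, let $e_v$ be the edge from $v$ to its parent. Put
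$$B(T)=\sum_{e:\,e\cap S\ne\emptyset}\Big(m_e+\sum_{v\in e\cap S}a_{ev}\Big)-\sum_{v\in S\setminus\{\theta\}}\big(m_{e_v}+a_{e_vv}\big).$$

A *flow* for the profile is a family $f_{ev}\ge0$, for $v\in e$, such that the quantities
$$z_e=\sum_{v\in e}f_{ev},\qquad y_v=\sum_{e\ni v}(a_{ev}+f_{ev})$$
satisfy
$$\text{(F1)}\quad z_e\le m_e,\qquad\qquad \text{(F2)}\quad z_e+a_{ev}\le y_v\quad(v\in e).$$

**Theorem 1.** *For any storage pattern with at most two messages per server, the following are equivalent.*

1. *The vector $(d_e)$ lies in the download region.*
2. *Some profile with costs at most $(d_e)$ has $B(T)\ge1$ for every rooted tree $T$.*
3. *Some profile with costs at most $(d_e)$ has, for every $\theta\in V$, a flow with $y_\theta\ge1$.*

*Hence $1/C$ is the value of a linear program with $O(KN)$ variables and constraints. The capacity is rational, is computable in polynomial time, and is attained by a linear scheme with finite message length.*

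The next result settles the entire class considered in the main theorem of [1]. Parallel edges are allowed.

**Corollary 2.** *Every $(K,R,2,N)$ system satisfies*
$$\frac1C=\frac K2+\frac cR,$$
*where $c$ is the number of connected components that are cycles or have exactly two vertices. In particular, $C=2/K=R/N$ for every simple $R$-regular graph with $R\ge3$.*

So the capacity of a connected regular system depends only on $K$ and $R$, and not on the spread. The last two results allow more messages per server.

**Theorem 3.** *Suppose that in a $(K,R,M,N)$ system any two messages share at most $\lambda$ servers, and $R\ge M+\lambda$. Then $C=M/K$.*

This covers, for example, every Steiner system $S(2,M,K)$ with $K\ge M^2$, with its blocks as servers.

**Theorem 4.** *For every $N\ge3$,*
$$C_N\ \ge\ \frac{130+4\sqrt{13}}{107}\cdot\frac1N\ >\ \frac{1.3497}{N}.$$
*The same bound holds whenever each message is on two of the $N$ servers and any two servers share at most one message.*

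Thus $4/3$ is not the asymptotic constant. Theorem 4 improves on [9] for all large $N$; the rates tabulated there for $N\le10$ remain better. The exact constant is still open.

Sections 2–4 prove Theorem 1. The main step is the min–max theorem of Section 3, which shows that the converse and the construction meet.

## 2. The converse: (1) implies (2)

The argument refines the chain-rule method of [1, 2]. Given any scheme, linear or not, define
$$La_{ev}=I(A_e;W_v\mid Q_e),\qquad Lm_e=I(W_u;W_v\mid A_e,Q_e)\quad\text{for }e=\{u,v\},$$
and put $m_e=0$ for one-message servers. By privacy these numbers do not depend on $\theta$.

For $e=\{u,v\}$, independence of the messages gives
$$H(A_e\mid Q_e,W_u)=I(W_v;A_e,W_u\mid Q_e)=L(a_{ev}+m_e).$$
This is at most $L$, so we have a profile. Adding $I(A_e;W_u\mid Q_e)$ shows that its cost at $e$ is $H(A_e\mid Q_e)/L$. Both facts are immediate for one-message servers.

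Since $Q$ is independent of the messages, for every $S\subseteq V$ meeting $e$ we obtain
$$H(A_e\mid Q,W_{V\setminus S})=L\Big(m_e+\sum_{v\in e\cap S}a_{ev}\Big).\tag{1}$$
If $S$ misses $e$, the left side is zero.

Take a rooted tree $T$. List its vertex set $S$ as $v_0=\theta,v_1,\dots,v_k$, with parents before children. Run the scheme for $\theta$ and put $Y=(Q,W_{V\setminus S})$. Then
$$\sum_eH(A_e\mid Y)\ \ge\ H(A\mid Y)=\sum_{i=0}^k I(A;W_{v_i}\mid Y,W_{v_0},\dots,W_{v_{i-1}}).$$
The term $i=0$ equals $L$ by correctness.

For $i\ge1$, write $v=v_i$ and keep only the answer $A_{e_v}$. The parent's message is in the conditioning, so by (1) the term is at least $L(m_{e_v}+a_{e_vv})$. Evaluating the left side by (1) gives $B(T)\ge1$.

The profiles satisfying all these inequalities form a compact set, so the implication extends to the closure. ∎

## 3. A min–max theorem: (2) is equivalent to (3)

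**Lemma 5.** *For every profile and every $\theta$,*
$$\max_{f\text{ a flow}}y_\theta=\min_{T\text{ rooted at }\theta}B(T).$$

**Proof.** For a flow $f$ and a tree $T$ with vertex set $S$, expand $y_\theta=\sum_{v\in S}y_v-\sum_{v\in S\setminus\{\theta\}}y_v$. This gives
$$B(T)-y_\theta=\sum_{\substack{e\notin T\\ e\cap S\ne\emptyset}}\Big(m_e-\sum_{v\in e\cap S}f_{ev}\Big)+\sum_{v\in S\setminus\{\theta\}}\big(y_v-z_{e_v}-a_{e_vv}\big).\tag{2}$$
Every term is nonnegative by (F1) and (F2). It remains to find a flow and a tree for which every term vanishes.

For a one-message server, $f_{ev}=0$ and (F2) is automatic. For an edge $e=\{u,v\}$, condition (F2) at $(e,v)$ can be rewritten as
$$f_{eu}\le\sum_{e'\ni v,\ e'\ne e}(a_{e'v}+f_{e'v}).\tag{3}$$
So increasing the single variable $f_{eu}$ can violate only (F1) at $e$ and (F2) at $(e,v)$.

Flows form a compact polytope containing $0$. Call a flow *optimal* if it maximizes $y_\theta$. Draw an arc $v\to u$ along $e=\{u,v\}$ if (F2) at $(e,v)$ is an equality in **every** optimal flow. Let $S$ be the set of vertices with a directed path to $\theta$, including $\theta$ itself.

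**Step 1.** *If $e=\{u,v\}$ with $u\in S$ and $v\notin S$, then $f_{eu}=m_e$ in every optimal flow.*

Suppose not. By averaging finitely many optimal flows, we get an optimal $f$ in which $f_{eu}<m_e$, and in which every inequality (3) that does not define an arc is strict.

Multiply all variables $f_{e'w}$ with $w\notin S$ by $1-\eta$, for a small $\eta>0$. This preserves (F1). To check (F2), take an edge $e'=\{w,w'\}$ and the inequality (3) whose left side is $f_{e'w}$.

- If $w\notin S$, the left side is multiplied by $1-\eta$, and the right side is at least $1-\eta$ times its old value.
- If $w,w'\in S$, neither side changes.
- If $w\in S$ and $w'\notin S$, there is no arc $w'\to w$. The inequality was strict, and it stays strict for small $\eta$.

So we still have a flow, and (F2) at $(e,v)$ is strict. Also $z_e<m_e$ now: either $f_{ev}=0$, or the scaling strictly decreased $z_e$.

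We may therefore increase $f_{eu}$ slightly. Compared with $f$, the resulting flow has a larger $y_u$, the same $y_w$ for all other $w\in S$, and the same $z_{e'}$ for all edges inside $S$.

If $u=\theta$, this contradicts optimality. Otherwise the new flow is optimal. The first arc of a path from $u$ to $\theta$ lies inside $S$, and the equality that defines it now fails. This is again a contradiction.

**Step 2.** Choose an optimal flow that maximizes $\sum_ez_e$. Call an edge *slack* if $z_e<m_e$.

At both ends of a slack edge, (F2) is an equality. Otherwise we could increase one of its two variables, which raises $\sum_e z_e$ without lowering $y_\theta$.

The slack edges contain no cycle, where two parallel edges count as a cycle. Indeed, orient such a cycle, and for each of its edges $e$ add a small $\varepsilon$ to $f_{ev}$ at the head $v$. Every $z_e$ and every $y_v$ on the cycle rises by $\varepsilon$. The result is an optimal flow with larger $\sum_ez_e$, a contradiction.

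Thus the slack edges form a forest on $V$. By Step 1, each of its components lies inside $S$ or outside $S$.

**Step 3.** Start with the component of $\theta$ in this forest. While the current tree does not span $S$, the definition of $S$ gives an arc into the tree from some $v\in S$ outside it. Add the edge of that arc, together with the forest component of $v$.

We end with a tree $T$ on $S$ that contains every slack edge meeting $S$. Each parent edge $e_v$ is slack or carries an arc out of $v$. In both cases (F2) at $(e_v,v)$ is an equality, so the second sum in (2) vanishes.

A server $e\notin T$ that meets $S$ is a one-message server, a non-slack edge inside $S$, or an edge covered by Step 1. So the first sum vanishes too. ∎

## 4. The scheme: (3) implies (1)

The profiles with all $B(T)\ge1$ form a rational polytope. Its rational points are dense in it, and one of them minimizes the total cost. By Lemma 5, it therefore suffices to realize exactly a rational profile that has a flow with $y_\theta\ge1$ for each $\theta$. These flows can be taken rational. Let $L$ be a common denominator of the profile and all $K$ flows.

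**Queries and answers.** For each $v\in e$, server $e$ receives a matrix $P_{ev}$ with $L$ columns. It has $Lm_e$ *mixed* rows and $La_{ev}$ *pure* rows. The server computes the vectors $P_{ev}W_v$. It returns all their pure entries and, if it stores two messages, the sum of the two mixed parts. The number of symbols returned is $L$ times the cost at $e$.

**Choice of matrices.** Fix $\theta$ and its flow. Put $n_v=L\min\{y_v,1\}$, so $n_\theta=L$.

Call the pure rows and the first $Lz_e$ mixed rows of $P_{ev}$ *useful*, and likewise the corresponding answer symbols. Require the useful rows to be supported on the first $n_v$ columns. Treat all remaining entries as independent indeterminates. We want two properties:

(a) every $P_{ev}$ has full row rank;

(b) the useful answer symbols determine the first $n_v$ coordinates of every $W_v$.

Property (a) holds for some assignment. The matrix $P_{ev}$ has at most $L$ rows. By (F1) and (F2), the number of useful rows is $L(z_e+a_{ev})\le n_v$. So its rows can be distinct unit vectors.

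Property (b) also holds for some assignment. Allot to $v$ all its pure symbols and, from each $e\ni v$, exactly $Lf_{ev}$ of the useful mixed symbols. Since $z_e=\sum_vf_{ev}$, no symbol has to be allotted twice. Message $v$ receives $Ly_v\ge n_v$ symbols. Make $n_v$ of them equal to the first $n_v$ coordinates of $W_v$, and set all other coefficients to zero.

Thus (a) and (b) follow from the nonvanishing of finitely many minors, each a nonzero polynomial over every field. Their product is nonzero, so it has a nonvanishing assignment once $q$ exceeds its degree. Fix such an assignment.

**Privacy and decoding.** We use random invertible precoding, as in [3]. The user draws independent uniform $G_v\in GL_L(\mathbb F_q)$ and sends $P_{ev}G_v$ in place of $P_{ev}$.

By (a), each server sees independent uniform matrices of full row rank. Their sizes depend only on the profile, so the scheme is private. By (b), the user learns $G_\theta W_\theta$, and hence $W_\theta$.

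Finally, condition (3) is a linear system in one profile and $K$ flows, with $O(KN)$ variables and constraints. This completes the proof of Theorem 1. ∎

## 5. Regular systems

### Proof of Corollary 2

Each inequality $B(T)\ge1$ involves only one component, so $1/C$ is additive over components. Assume the multigraph is connected. Call it *exceptional* if $R=2$ or $K=2$.

**Converse.** Take a profile with all $B(T)\ge1$. Let $D$ be its total cost, and put $x_{ev}=m_e+a_{ev}$.

One-vertex trees give $\sum_{e\ni v}x_{ev}\ge1$. The cost of $e$ is at least $x_{ev}$ for each end $v$, so summing over $v$ gives $D\ge K/2$.

A spanning tree gives $D\ge1+\sum_{v\ne\theta}x_{e_vv}$. If $K=2$, choose an edge with $x_{ev}\ge1/R$, where $v\neq\theta$. This gives $D\ge1+1/R$. For a cycle, average over the two spanning paths that start at $\theta$. This gives $D\ge1+(K-1)/2$. In both exceptional cases, $D\ge K/2+1/R$.

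**Achievability.** Put $a_{ev}=a$ and $m_e=1/R-a$, where $a=1/(NR)$ in the exceptional case and $a=0$ otherwise. The total cost is $K/2+Na$, as required.

Let $T$ have $s$ vertices. Suppose $i$ edges of the multigraph have both ends among them, and $b$ edges have exactly one end among them. Then $Rs=2i+b$, and
$$B(T)=\frac{i+b-s+1}{R}+ia=1+\frac{\kappa/2-1}{R}+ia,\qquad \kappa=(R-2)(s-2)+b.$$
The integer $\kappa$ is even, because $Rs+b$ is even.

If $s=1$, then $b=R$ and $\kappa=2$. If $s\ge2$, then $\kappa\ge0$; note that $R=1$ forces $s=2$. Whenever $\kappa\ge2$, we have $B(T)\ge1$.

If $\kappa=0$, then $b=0$, so $T$ is spanning, and $R=2$ or $K=2$. Then $ia=Na=1/R$, so $B(T)=1$. Theorem 1 completes the proof. ∎

### Proof of Theorem 3

Run any scheme for $\theta=v$, and condition on $Q$ and all other messages. Correctness gives $L\le\sum_{e\ni v}H(A_e\mid Q_e)$. By privacy the terms do not depend on $\theta$. Summing over $v$ gives $C\le M/K$.

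For achievability we extend the weighted-sum scheme of [1]. Take $L=R$. Server $e$ returns the single symbol $\sum_{v\in e}c_{ev}W_v$, where the $c_{ev}$ are nonzero row vectors. The $R$ vectors $c_{e\theta}$ are the standard basis. For $v\ne\theta$, take $c_{ev}=(\alpha_{ev},0,\dots,0)$.

Each $v\ne\theta$ lies on at least $R-\lambda\ge M$ servers that do not store $\theta$, and each server stores $M$ messages. By Hall's theorem, the undesired messages can be matched to distinct such servers.

The coefficient matrix of the matched servers therefore has a determinant that is a nonzero polynomial in the $\alpha_{ev}$. For large $q$, choose all $\alpha_{ev}\ne0$ so that this determinant does not vanish. The user recovers the first coordinate of every undesired message, subtracts these, and obtains $W_\theta$.

Precoding as in Section 4 makes each server's vectors independent and uniform among nonzero vectors. The scheme is therefore private, and its rate is $R/N=M/K$. ∎

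## 6. Two servers per message: proof of Theorem 4

Now the servers are $1,\dots,N$, and $W_{ij}=W_{ji}$ is stored on servers $i$ and $j$. It suffices to treat the case where all pairs occur. Our scheme is linear, so absent messages can be set to zero. Let $\mathbb F=\mathbb F_q$ with $q\ge N^2$.

### 6.1 From subspaces to schemes

A *view* at server $i$ is a finite-dimensional space with a family of subspaces labelled by the indices $j\ne i$. An isomorphism of views is a linear isomorphism that respects the labelled subspaces.

A *block* for the desired pair $\{k,l\}$ is a space $Z$ with subspaces $X_{ij}\subseteq U_i\subseteq Z$, for $i\neq j$, such that
$$X_{ij}=X_{ji}\quad\text{if }\{i,j\}\ne\{k,l\},\qquad X_{kl}\cap X_{lk}=0.$$
Its *gain* is $\dim X_{kl}+\dim X_{lk}$, and its view at $i$ is $(U_i,(X_{ij})_{j\ne i})$. A direct sum of blocks for one pair is again a block, and gains add.

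**Lemma 6.** *Fix a view $(U_i^*,(X_{ij}^*)_j)$ at each server $i$. Suppose every pair has a block of gain $L>0$ whose views are isomorphic to these fixed views. Then the rate $L/\sum_i\dim U_i^*$ is achievable.*

**Proof.** The block for $\{i,j\}$ shows that $\dim X_{ij}^*\le L$. Take the block for the desired pair $\{k,l\}$, with isomorphisms of views $\iota_i:U_i\to U_i^*$. Make the following choices independently.

- For each undesired pair $i<j$, choose a uniform linear surjection $\varphi_{ij}:\mathbb F^L\to X_{ij}$, and put $\varphi_{ji}=-\varphi_{ij}$.
- Choose a uniform isomorphism $\varphi:\mathbb F^L\to X_{kl}\oplus X_{lk}$, with components $\varphi_{kl}$ and $\varphi_{lk}$.

Each component of $\varphi$ is a uniform surjection, since its law is invariant under $GL_L(\mathbb F)$.

Send server $i$ the maps $(\iota_i\varphi_{ij})_{j\ne i}$. For every desired pair, these are independent uniform surjections onto the fixed spaces $X_{ij}^*$. So the scheme is private.

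The server returns $A_i=\sum_j\iota_i\varphi_{ij}W_{ij}\in U_i^*$. As in [6], the undesired messages cancel in pairs:
$$\sum_i\iota_i^{-1}A_i=\varphi W_{kl}.$$
The user inverts $\varphi$. ∎

### 6.2 Two kinds of views

Fix a rational $p$ with $2/3\le p<(5-\sqrt{13})/2$. Put $r=1-p$ and $t=3p-2$. Then
$$0\le t\le r^2,\qquad 2r+t=p.\tag{4}$$
We use two probability distributions on isomorphism classes of views.

- $\beta$: the space is $\mathbb F$. Each labelled subspace is independently $\mathbb F$ with probability $p$, and $0$ otherwise.
- $\gamma$: the space is $\mathbb F^2$. The labelled subspaces are uniformly random distinct lines.

Both distributions are invariant under relabelling. We will give every server the same mixture $\beta+pt\,\gamma$.

Let the desired pair be $\{1,2\}$, and put $J=\{3,\dots,N\}$. At servers 1 and 2, let $\beta^b$ be $\beta$ conditioned on the subspace of the desired message having dimension $b$. At $j\in J$, let $\beta^{bc}$ be $\beta$ conditioned on $\dim X_{j1}=b$ and $\dim X_{j2}=c$. Then, respectively,
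$$\beta=p\beta^1+r\beta^0,\qquad \beta=p^2\beta^{11}+pr(\beta^{10}+\beta^{01})+r^2\beta^{00}.\tag{5}$$

### 6.3 Five random blocks

Unspecified subspaces are zero, and $X_{ji}=X_{ij}$ except for the pair $\{1,2\}$. The letters $j,k$ denote distinct members of $J$. In blocks I–III, each $j\in J$ is independently *active* with probability $p$.

**I.** Take $Z=\mathbb F$ and $U_1=X_{12}=Z$. For active $j$, put $U_j=X_{1j}=Z$. If $j$ and $k$ are both active, put $X_{jk}=Z$.

**II.** Take block I, and in addition put $U_2=Z$ and $X_{2j}=Z$ for every active $j$. We keep $X_{21}=0$.

**III.** Take $Z=\mathbb F^2$. Independently of the activities, choose lines $\ell_1,\dots,\ell_N$ and $\ell_{jk}=\ell_{kj}$, uniformly subject to all being distinct.

- Put $U_1=X_{12}=\ell_1$ and $U_2=X_{21}=\ell_2$.
- For active $j$, put $U_j=Z$, $X_{1j}=\ell_1$ and $X_{2j}=\ell_2$.
- For inactive $k$, put $U_k=\ell_k$.
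- Put $X_{jk}=\ell_{jk}$ if both are active, and $X_{jk}=\ell_k$ if $j$ is active and $k$ is inactive.

**IV.** Take $Z=\mathbb F^2$ and $U_i=Z$ for all $i$. Choose uniformly random distinct lines $\ell_1,\dots,\ell_N$. Put $X_{12}=\ell_2$, $X_{21}=\ell_1$ and $X_{1j}=X_{2j}=\ell_j$. Independently for each pair in $J$, put $X_{jk}=Z$ with probability $p$.

**V.** Take $Z=\mathbb F$ and $U_j=Z$ for $j\in J$. Independently for each pair in $J$, put $X_{jk}=Z$ with probability $p$.

Blocks I′ and II′ are I and II with servers 1 and 2 exchanged.

The table assigns a weight to each block. It also records the expected number of summands of each isomorphism class in each view, ignoring zero spaces.

| Block | Weight | Server 1 | Server 2 | Server $j\in J$ | Gain |
|---|---|---|---|---|---|
| I | $r$ | $\beta^1$ | $0$ | $p\beta^{10}$ | 1 |
| I′ | $r$ | $0$ | $\beta^1$ | $p\beta^{01}$ | 1 |
| II | $r$ | $\beta^1$ | $\beta^0$ | $p\beta^{11}$ | 1 |
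| II′ | $r$ | $\beta^0$ | $\beta^1$ | $p\beta^{11}$ | 1 |
| III | $t$ | $\beta^1$ | $\beta^1$ | $p\gamma+r\beta^{00}$ | 2 |
| IV | $pt$ | $\gamma$ | $\gamma$ | $\beta^{11}+\beta^{00}$ | 2 |
| V | $r^2-t$ | $0$ | $0$ | $\beta^{00}$ | 0 |

Two entries need comment. In III, an active server sees $N-1$ uniformly random distinct lines, which is the law $\gamma$. An inactive server $k$ has the one-dimensional space $\ell_k$. Its subspaces $X_{k1},X_{k2}$ are zero, and $X_{kj}=\ell_k$ exactly when $j$ is active. This is the law $\beta^{00}$.

In IV, split the space of server $j$ as $\ell_j$ plus a complementary line. Its view is then a direct sum of two one-dimensional views, with laws $\beta^{11}$ and $\beta^{00}$. They are dependent, but only expected multiplicities will be used.

### 6.4 Combining the blocks

All weights are nonnegative by (4). By (4) and (5), the weighted total at server 1 or 2 is
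$$(2r+t)\beta^1+r\beta^0+pt\gamma=\beta+pt\gamma .$$
At $j\in J$ it is
$$pr(\beta^{10}+\beta^{01})+p(2r+t)\beta^{11}+(rt+pt+r^2-t)\beta^{00}+pt\gamma=\beta+pt\gamma .$$
The weighted gain is $4r+2t+2pt=2p(1+t)$.

Each random block has finitely many outcomes, and all weights and probabilities are rational. Choose a positive integer $n$ such that $n\times\text{weight}\times\text{probability}$ is an integer for every outcome. Take the direct sum of that many copies of each outcome.

This is a deterministic block of gain $L=2np(1+t)$. At every server, its view is a direct sum in which the multiplicities of the summands are exactly $n(\beta+pt\gamma)$. In particular, each view has dimension $n(1+2pt)$.

For any other desired pair, relabel the servers. Since $\beta$ and $\gamma$ are invariant under relabelling, the isomorphism class of each server's view does not change. Lemma 6 gives
$$NC_N\ \ge\ \frac{2p(1+t)}{1+2pt}=\frac{2p(3p-1)}{1+2p(3p-2)} .$$

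At $p=2/3$, blocks III and IV have weight zero and the right side is $4/3$. At $p=23/33$ it is $552/409>1.3496$.

Finally, let $p$ increase through rationals to $(5-\sqrt{13})/2$. There $p^2=5p-3$, so the right side tends to
$$\frac{28p-18}{26p-17}=\frac{52-14\sqrt{13}}{48-13\sqrt{13}}=\frac{130+4\sqrt{13}}{107}.$$
This proves Theorem 4. ∎
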